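\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{claim}[prop]{Claim}
\newtheorem{definition}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tW}{\widetilde{\mathrm{W}}}
\newcommand{\SRE}{\mathcal{E}}
\newcommand{\fbeta}{\mathcal{F}_{\beta}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\On}{\mathcal{O}_n}
\newcommand{\La}{\Lambda}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\hh}{\mathsf{h}}
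\newcommand{\El}{\mathrm{E}}
\newcommand{\bE}{\overline{\mathrm{E}}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sineb}{\mathrm{Sine}_{\beta}}
\newcommand{\hal}{\frac{1}{2}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Erbar, Huesmann and Lebl\'e that the free energy of the one-dimensional log-gas has exactly one minimiser at each positive temperature. The argument rests on an exact formula for the renormalised energy as an integral of number variances. These are displacement convex at each scale, and no screening is needed.
\end{abstract}

\title{Uniqueness of the log-gas free energy minimiser, without screening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main result}

\subsection{The one-dimensional log-gas}
Given an inverse temperature $\beta>0$, the log-gas with $N$ particles is the probability measure on $\R^N$ whose density is proportional to
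\[
\prod_{i<j}|x_i-x_j|^{\beta}\,\exp\Big(-\frac{\beta N}{4}\sum_{i=1}^N x_i^2\Big).
\]
It is an eigenvalue distribution for every $\beta$, see \cite{DE02}. It is also a basic example of a Gibbs measure whose interaction is both singular and of long range. We are concerned with its behaviour at the scale of the spacing between particles.

\subsection{The Sine-beta process}
At that scale, the particles in the bulk converge to a stationary point process called $\sineb$, see \cite{VV09,KS09}. This process solves the Dobrushin--Lanford--Ruelle equations \cite{DHLM21}, and it is their only stationary solution of finite energy \cite{Ass26}. In \cite{CL26}, the convergence itself is derived by methods of statistical physics, with Theorem \ref{theo:main} below as one of the inputs.

\subsection{The log-gas free energy}
Lebl\'e and Serfaty \cite{LS17} proved a large deviation principle for the averaged microscopic behaviour of the gas. Its rate function is built from the free energy $\fbeta=\beta\W+\SRE$ of a stationary point process. Here $\W$ is the renormalised energy of \cite{SS15,PS17} and $\SRE$ is the specific relative entropy. The definitions are recalled in Section \ref{sec:def}.

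We know of two proofs that the minimiser is unique. The original one, by Erbar, Huesmann and Lebl\'e \cite{EHL21}, screens two minimisers in a large box and interpolates between them by optimal transport. It then shows that the energy gained is proportional to the size of the box, and that pasting such boxes together costs less than this gain. The second, by Huesmann and M\"uller \cite{HM25}, develops a transport geometry for stationary sequences of gaps, and also covers Riesz interactions. It reaches the long-range case through the approximation results of \cite{Leb16}, which rely on screening. Thus both proofs need the screening construction to pass from $\W$, which is defined through electric fields, to an energy that is visibly convex.

\subsection{Main result}
We give a new proof of the following statement.

\begin{theorem}[\cite{EHL21}]\label{theo:main}
Let $0<\beta<+\infty$. Exactly one stationary point process minimises $\fbeta$.
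\end{theorem}

In \cite{LS17} the energy has weight $\beta/2$, because $\W$ counts each pair twice. This only relabels the temperature. By \cite[Corollary 1.2]{LS17}, $\sineb$ is a minimiser for that weight, whence:

\begin{coro}
The only minimiser of $\frac{\beta}{2}\W+\SRE$ is $\sineb$.
\end{coro}

Screening is replaced by an identity. We write $N_t$ for the number of points in $(0,t]$.

\begin{theorem}[The energy formula]\label{theo:formula}
For every stationary point process $\PP$ we have, in $[-2,+\infty]$,
\begin{equation}\label{formula}
\W(\PP)=-2+\int_0^1\E_\PP\big[N_t(N_t-1)\big]\frac{dt}{t^2}+\int_1^{\infty}\E_\PP\big[(N_t-t)^2\big]\frac{dt}{t^2}.
\end{equation}
\end{theorem}

For the randomly shifted lattice, \eqref{formula} gives the known value $-\log 2\pi$. The closest earlier results are the formulas of \cite{BS13,Leb16} in terms of the two-point function. The first concerns a periodised energy and assumes decay of correlations, and the second recovers $\W$ after a lower semi-continuous regularisation. For the link between energy and number variance in dimension two, see \cite{HL24}.

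\subsection{Elements of proof and plan of the paper}
\subsubsection*{Strategy of the proof}
The use of displacement convexity \cite{McC97} for this problem comes from \cite{EHL21}, where the suggestion is credited to A.~Guionnet. Expressing the gain through a stationary coupling of gaps is an idea of \cite{HM25}, and Proposition \ref{prop:midpoint} is a midpoint version of their convexity inequality. Our contribution is to reach this inequality directly, in three steps.
\begin{enumerate}
\item We prove \eqref{formula} by comparing the electric energy of the charges smeared at two radii. This comparison is the monotonicity computation of \cite{RS16,PS17}, but here the larger radius goes to infinity. It produces a finite-range pair interaction, which we decompose into tent functions $(t-|x|)_+$ in the manner of \cite{FdlL86,HS02}. The energy of a tent is a number variance.
\item Given two processes, we keep the first $n$ points of each and take their midpoint along an optimal coupling. The entropy is convex along this interpolation. So is each integrand in \eqref{formula}, because a tent is convex on $(0,+\infty)$.
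\item We average over translations and send $n\to\infty$ \emph{with $t$ fixed}. Only afterwards do we integrate in $t$, which is legitimate because the integrands are non-negative. No long-range error term appears. The limit has a strictly smaller free energy than the average of the two processes, unless their gaps have the same law.
\end{enumerate}
Beyond the definition of $\fbeta$, the proof of Theorem \ref{theo:main} uses no result on log-gases. Its external inputs are the ergodic theorem and ergodic decomposition, basic properties of relative entropy, McCann's theorem, and Palm inversion.

\subsubsection*{Plan of the paper}
\begin{itemize}
\item Section \ref{sec:def} recalls the energy and the entropy.
\item Section \ref{sec:formula} proves the energy formula.
\item Section \ref{sec:box} approximates a process by $n$ points in a box.
\item Section \ref{sec:interp} constructs the interpolate process.
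\item Section \ref{sec:conclusion} deduces Theorem \ref{theo:main}.
\item Appendix \ref{sec:annex} contains two elementary verifications.
\end{itemize}

\subsection{Preliminary definitions and notation}
\subsubsection*{Notation}
We set $\La_R:=[-R,R]$ and identify $\R$ with the axis $\R\times\{0\}$. Measures on the line are thus measures on the plane, where all convolutions are taken. The uniform probability measure on the circle of centre $0$ and radius $r$ is denoted by $\sigma_r$. The letter $K$ stands for a finite constant, which may depend on the process.

\subsubsection*{Point configurations and processes}
A configuration $\C$ is a locally finite sum of Dirac masses on $\R$, and $\theta_s\C$ is its translate by $-s$. Configurations carry the vague topology. A point process is a probability measure on configurations, and $\Pi$ is the Poisson process of intensity one. A family of point processes is tight if the mean number of points in each bounded interval is bounded over the family.

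\subsubsection*{Discrepancy}
We write $\nu:=\C-dx$, and $\nu_R$ for the restriction of $\nu$ to $\La_R$. For a stationary process $\PP$ we set
\[
v(t):=\E_\PP\big[(N_t-t)^2\big],\qquad m(t):=\E_\PP\big[N_t(N_t-1)\big],\qquad
J_0:=\int_0^1\frac{m(t)}{t^2}\,dt,\qquad J_\infty:=\int_1^\infty\frac{v(t)}{t^2}\,dt.
\]
Thus \eqref{formula} reads $\W(\PP)=J_0+J_\infty-2$. The integrand in \eqref{formula} is $\E_\PP[q_t(N_t)]/t^2$, where $q_t$ is the following non-negative function of an integer $k\geq0$:
\begin{equation}\label{qt}
q_t(k):=k(k-1)\quad\text{if }t\leq1,\qquad q_t(k):=(k-t)^2\quad\text{if }t>1.
\end{equation}

\section{Definition of the free energy}\label{sec:def}

\subsection{Electric fields and electric energy}
On $\R^2$, let $g(X):=-\log|X|$ and $f_r(X):=\max(\log(r/|X|),0)$. By Newton's theorem,
\begin{equation}\label{newton}
f_r=g-g*\sigma_r,\qquad -\Delta f_r=2\pi(\delta_0-\sigma_r).
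\end{equation}
For a vector field $F$ on $\R^2$ we write
\[
\langle F\rangle:=\limsup_{R\to\infty}\frac{1}{2R}\,\frac{1}{2\pi}\int_{\La_R\times\R}|F|^2 .
\]

\begin{definition}[Electric energy]
Fix $p\in(1,2)$. A field $\El\in L^p_{loc}(\R^2,\R^2)$ is \emph{compatible} with $\C$ if $-\dv\El=2\pi\nu$ in the sense of distributions. Its truncation is $\El_\eta:=\El-\nabla f_\eta*\C$. We set
\begin{equation}\label{def:W}
\tW(\C):=\inf_{\El\text{ compatible}}\ \lim_{\eta\to0}\big(\langle\El_\eta\rangle+\log\eta\big),\qquad \W(\PP):=\E_\PP\big[\tW(\C)\big].
\end{equation}
\end{definition}

This is the definition used in \cite{EHL21}. We refer to \cite{PS17,LS17} for the fact that it is well posed. We compute the limit along $\eta=\frac12,\frac13,\dots$, so that only countably many values of $\eta$ occur.

\subsection{The specific relative entropy}
For a bounded interval $I$, let $\Ent_I(\PP)$ be the relative entropy of the restriction of $\PP$ to $I$ with respect to that of $\Pi$. Relative entropy is convex and weakly lower semi-continuous. It does not increase when one map is applied to both measures, and it is super-additive when the reference measure is a product, see e.g.\ \cite{RAS15}. For any point process $\mu$ and $0<\ell<T$, super-additivity gives
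\begin{equation}\label{windows}
\int_0^{T-\ell}\Ent_{(s,s+\ell]}(\mu)\,ds\leq\ell\,\Ent_{(0,T]}(\mu),
\end{equation}
since the windows with a given value of $s$ modulo $\ell$ are disjoint.

\begin{definition}[Specific relative entropy]
For a stationary $\PP$, we set
\[
\SRE(\PP):=\lim_{T\to\infty}\frac1T\Ent_{(0,T]}(\PP)=\sup_{T>0}\frac1T\Ent_{(0,T]}(\PP).
\]
\end{definition}

The existence of the limit and the second equality follow from \eqref{windows}.

A stationary process almost surely has no point at a given location. Hence, if $\PP_n\to\PP$ weakly and $\PP$ is stationary, the restrictions to a bounded interval $I$ converge too, and
\begin{equation}\label{lsc}
\Ent_I(\PP)\leq\liminf_n\Ent_I(\PP_n),\qquad \E_\PP[q_t(N_t)]\leq\liminf_n\E_{\PP_n}[q_t(N_t)].
\end{equation}

\subsection{The free energy}
For a stationary $\PP$ we set $\fbeta(\PP):=\beta\W(\PP)+\SRE(\PP)$. The next fact is known \cite{LS17}. We recover it from Theorem \ref{theo:formula} in Section \ref{sec:existence}.

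\begin{lemma}[Existence]\label{lem:existence}
The infimum of $\fbeta$ is finite and attained.
\end{lemma}

\section{The energy formula}\label{sec:formula}

\subsection{A discrepancy estimate}
In view of \eqref{formula}, the following lemma contains the variance estimate of \cite[Lemma 4.1]{EHL21}.

\begin{lemma}[Sublinear variance]\label{lem:variance}
Let $\PP$ be stationary with $J_\infty<\infty$. Then $v$ is finite, $v(t)=o(t)$ as $t\to\infty$, and $\PP$ has intensity one.
\end{lemma}

\begin{proof}
By stationarity, $v(t)\leq 2v(s)+2v(s+t)$. Averaging over $s\in[t,2t]$ gives
\[
\frac{v(t)}{t}\leq\frac{2}{t^2}\int_t^{3t}v(s)\,ds\leq18\int_t^{3t}\frac{v(s)}{s^2}\,ds.
\]
The right-hand side is finite for $t\geq1$ and tends to $0$. Finally, the intensity $\lambda$ satisfies $(\lambda-1)^2t^2\leq v(t)$.
\end{proof}

\subsection{Finite-range interactions}
In this subsection $\PP$ is stationary and ergodic, with $\E_\PP[N_1^2]<\infty$. For a continuous, compactly supported $\psi$, we define the interaction per unit length
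\[
\I(\psi):=\E_\PP\Big[\int_{(0,1]}(\psi*\nu)\,d\nu\Big].
\]
It is linear in $\psi$, and bounded by a multiple of $\sup|\psi|$ on functions supported in a fixed compact set. We have, in $L^1(\PP)$,
\begin{equation}\label{ergodic}
\I(\psi)=\lim_{R\to\infty}\frac{1}{2R}\iint\psi(x-y)\,d\nu_R(x)\,d\nu(y)=\lim_{R\to\infty}\frac{1}{2R}\iint\psi(x-y)\,d\nu_R(x)\,d\nu_R(y).
\end{equation}
The first equality is the ergodic theorem. The second holds because the two double integrals differ only by pairs near $\pm R$, whose contribution is bounded in $L^1(\PP)$.

\subsubsection*{Tents}
Let $\tau_t(x):=(t-|x|)_+$. The set of $s$ such that $(s,s+t]$ contains both $x$ and $y$ has length $\tau_t(x-y)$. Hence every finite signed measure $\mu$ on $\R$ satisfies
\begin{equation}\label{tent}
\iint\tau_t(x-y)\,d\mu(x)\,d\mu(y)=\int_\R\mu\big((s,s+t]\big)^2\,ds.
\end{equation}
Taking $\mu=\nu_R$ and using \eqref{ergodic}, we obtain $\I(\tau_t)=v(t)$.

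\subsubsection*{Smeared charges}
For $a,b>0$, let $k_{a,b}:=f_b-f_a$. This function is radial, Lipschitz and compactly supported, and by \eqref{newton}
\begin{equation}\label{kab}
k_{a,b}=g*(\sigma_a-\sigma_b),\qquad-\Delta k_{a,b}=2\pi(\sigma_a-\sigma_b).
\end{equation}
We also set
\[
\Psi(r):=\frac{v(r)}{r}+\int_1^r\frac{v(t)}{t^2}\,dt,\qquad
\Theta(a,b):=\frac{1}{2\pi}\int_0^{2\pi}\Psi\big(|a+be^{i\alpha}|\big)\,d\alpha=\Theta(b,a).
\]
For $r\leq1$, cutting $(0,1]$ into pieces gives $\lfloor1/r\rfloor\,\E_\PP[N_r^2]\leq\E_\PP[N_1^2]$. Therefore
\begin{equation}\label{small}
m(r)+v(r)\leq Kr,\qquad|\Psi(r)|\leq K\big(1+\log(1/r)\big)\qquad(0<r\leq1).
\end{equation}
In particular $\Theta$ is finite.

\begin{lemma}[Interaction of smeared charges]\label{lem:smeared}
For all $a,b,c>0$,
\begin{equation}\label{key}
\I(k_{a,b}*\sigma_c)=\Theta(b,c)-\Theta(a,c).
\end{equation}
\end{lemma}

\begin{proof}
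A direct integration shows that, on the line,
\[
k_{a,b}=\frac{\tau_b}{b}-\frac{\tau_a}{a}+\int_a^b\tau_t\,\frac{dt}{t^2}.
\]
Hence $\I(k_{a,b})=\Psi(b)-\Psi(a)$. Next, $\sigma_a*\sigma_c$ is rotation invariant, so it is the average over $\alpha$ of the measures $\sigma_{|a+ce^{i\alpha}|}$. By \eqref{kab}, $k_{a,b}*\sigma_c$ is then the average over $\alpha$ of $k_{|a+ce^{i\alpha}|,\,|b+ce^{i\alpha}|}$. We may apply $\I$ under this average, because the supports stay bounded and $\sup|k_{a',b'}|=|\log(b'/a')|$ is integrable in $\alpha$.
\end{proof}

\begin{lemma}[Large and small radii]\label{lem:limits}
The following limits hold in $(-\infty,+\infty]$.
\begin{enumerate}
\item $\Theta(a,b)\to J_\infty$ as $\max(a,b)\to\infty$.
\item If $\PP$ has intensity one, then $\log\eta-\Theta(\eta,\eta)\to J_0-2$ as $\eta\to0$.
\end{enumerate}
\end{lemma}

This is a calculus exercise, carried out in Section \ref{sec:limits}.

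\subsection{Proof of Theorem \ref{theo:formula}}
We may assume that $\PP$ is ergodic and prove that $\tW=J_0+J_\infty-2$ almost surely. Indeed, both sides of \eqref{formula} are then expectations of quantities bounded below, and the general case follows by integrating over the ergodic decomposition.

It is convenient to smear the background as well as the points. For a compatible $\El$, let
\begin{equation}\label{Ebar}
\bE_\eta:=\El-\nabla f_\eta*\nu,\qquad\text{so that}\qquad-\dv\bE_\eta=2\pi\,\sigma_\eta*\nu.
\end{equation}
The difference $\bE_\eta-\El_\eta=\nabla f_\eta*dx$ is vertical, vanishes for $|y|>\eta$, and is bounded by $\int|y|(x^2+y^2)^{-1}dx=\pi$. Hence
$|\langle\bE_\eta\rangle^{1/2}-\langle\El_\eta\rangle^{1/2}|\leq\sqrt{\pi\eta}$, the two terms being finite or infinite together. Along any sequence on which one of the two energies is $O(|\log\eta|)$, their difference thus tends to $0$. So we may replace $\El_\eta$ by $\bE_\eta$ in \eqref{def:W}. By mollification, \eqref{Ebar} can be tested against Lipschitz functions with compact support.

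\begin{claim}[Second moments]
If $\E_\PP[N_1^2]=\infty$, then $J_\infty=\infty$ and $\tW=\infty$ almost surely.
\end{claim}

\begin{proof}
The first assertion is clear. Fix a smooth $\phi:\R^2\to[0,1]$, equal to $1$ on $[-1,2]\times[-1,1]$ and supported in $[-2,3]\times\R$ with compact support. Testing \eqref{Ebar} against its translate by $s$, we get, for any compatible field and any $\eta<1$,
\[
\C\big((s,s+1]\big)-5\leq\frac{1}{2\pi}\|\nabla\phi\|_{L^2}\Big(\int_{[s-2,s+3]\times\R}|\bE_\eta|^2\Big)^{1/2}.
\]
It follows that $\limsup_R\frac{1}{2R}\int_{\La_R}\C((s,s+1])^2\,ds\leq K(1+\langle\bE_\eta\rangle)$. By the ergodic theorem, the left-hand side is almost surely infinite.
\end{proof}

From now on $\E_\PP[N_1^2]<\infty$.

\begin{claim}[Lower bound]
Almost surely, $\tW\geq J_0+J_\infty-2$.
\end{claim}

\begin{proof}
Fix $\eta<1$ and an integer $L\geq1$. Put $k:=k_{\eta,L}$ and $\varphi:=k*\nu_R$. The function $\varphi$ is Lipschitz, with compact support in $\La_{R+L}\times\R$. For any compatible field, \eqref{Ebar} and \eqref{kab} give
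\begin{align*}
\frac{1}{2\pi}\int_{\La_{R+L}\times\R}|\bE_\eta|^2
&\geq\frac{1}{2\pi}\int_{\R^2}\big(2\,\bE_\eta\cdot\nabla\varphi-|\nabla\varphi|^2\big)\\
&=2\iint(k*\sigma_\eta)(x-y)\,d\nu_R(x)\,d\nu(y)-\iint\big(k*(\sigma_\eta-\sigma_L)\big)(x-y)\,d\nu_R(x)\,d\nu_R(y).
\end{align*}
The last line depends on $\C$ but not on the field. By \eqref{ergodic} and \eqref{key}, its quotient by $2R$ converges in $L^1(\PP)$, hence almost surely along a subsequence, to
\[
\I(k*\sigma_\eta)+\I(k*\sigma_L)=\Theta(L,L)-\Theta(\eta,\eta).
\]
We send $L\to\infty$ and use Lemma \ref{lem:limits}. Almost surely, every compatible field satisfies
\[
\langle\bE_\eta\rangle\geq J_\infty-\Theta(\eta,\eta)\qquad\text{for }\eta=\tfrac12,\tfrac13,\dots
\]
If $J_\infty=\infty$, we are done. Otherwise the intensity is one by Lemma \ref{lem:variance}, and the second part of Lemma \ref{lem:limits} concludes.
\end{proof}

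For the converse we construct a stationary field as an $L^2$ limit, in the spirit of \cite{SWY23}.

\begin{claim}[Upper bound]
If $J_\infty<\infty$, then almost surely $\tW\leq J_0+J_\infty-2$.
\end{claim}

\begin{proof}
Consider the random fields of the form $F(x,y)=\Phi(\theta_x\C,y)$, with $\Phi\in L^2(\PP\otimes dy)$. They form a Hilbert space for the norm $\|F\|^2:=\frac{1}{2\pi}\E_\PP\int_\R|\Phi(\C,y)|^2dy$. By the ergodic theorem, $\langle F\rangle=\|F\|^2$ almost surely.

This space contains $F_{a,b}:=\nabla k_{a,b}*\nu$, and $F_{a,b}+F_{b,c}=F_{a,c}$. Up to boundary terms of bounded expectation, the integral of $|F_{a,b}|^2$ over $\La_R\times\R$ equals that of $|\nabla k_{a,b}*\nu_R|^2$ over $\R^2$. Hence \eqref{kab}, \eqref{ergodic} and \eqref{key} give
\[
\|F_{a,b}\|^2=\I\big(k_{a,b}*(\sigma_a-\sigma_b)\big)=2\Theta(a,b)-\Theta(a,a)-\Theta(b,b).
\]
By Lemma \ref{lem:limits}, this tends to $0$ as $a,b\to\infty$. So for each $a$, the fields $F_{a,b}$ converge as $b\to\infty$ to a field $F_a$, and
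\begin{equation}\label{Fa}
\|F_a\|^2=J_\infty-\Theta(a,a).
\end{equation}

Let $\El:=\nabla f_1*\nu+F_1$. This field belongs to $L^p_{loc}$, and we check that it is compatible with $\C$. Since $\nabla f_1*\nu+F_{1,b}=\nabla f_b*\nu$, \eqref{newton} gives, for every test function $\chi$,
\[
\int_{\R^2}(\nabla f_1*\nu+F_{1,b})\cdot\nabla\chi=2\pi\int\chi\,d\nu-2\pi\int(\chi*\sigma_b)\,d\nu.
\]
On the line, $\chi*\sigma_b$ is $O(1/b)$ and is supported within a bounded distance of $\pm b$. The last term therefore tends to $0$ in $L^1(\PP)$, while the left-hand side tends to $\int\El\cdot\nabla\chi$. Using a countable dense family of test functions, we see that $\El$ is almost surely compatible with $\C$.

Finally $\bE_\eta=F_{\eta,1}+F_1=F_\eta$. By \eqref{Fa}, we have $\langle\bE_\eta\rangle+\log\eta=J_\infty+\log\eta-\Theta(\eta,\eta)$ almost surely. We conclude by Lemmas \ref{lem:variance} and \ref{lem:limits}.
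\end{proof}

The three claims prove Theorem \ref{theo:formula}.

\section{Large box approximation}\label{sec:box}
In this section $\PP$ is stationary and $\fbeta(\PP)<\infty$. By Theorem \ref{theo:formula} and Lemma \ref{lem:variance}, it has intensity one and $v(t)=o(t)$. In particular there are almost surely infinitely many positive points. They are distinct because the entropy is finite, and we list them as $0<x_1<x_2<\cdots$.

\subsection{Gaps}
\begin{definition}[Gap distribution]
Let $\Gamma_i:=x_{i+1}-x_i$. The gap distribution of $\PP$ is the probability measure $\G$ on sequences in $[0,\infty)$, with the product topology, defined by
\begin{equation}\label{palm}
\int H\,d\G=\frac1r\,\E_\PP\Big[\sum_{i\leq N_r}H(\Gamma_i,\Gamma_{i+1},\dots)\Big].
\end{equation}
By stationarity, the right-hand side does not depend on $r>0$.
\end{definition}

This is the law of the gaps under the Palm measure. We use the classical Palm inversion theorem \cite[Theorem 13.3.I]{DVJ08} in the following form: \emph{a stationary, simple, almost surely non-empty point process of intensity one is determined by its gap distribution.}

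\subsection{Configurations with $n$ points}
For $n\geq2$, let $T:=n+\sqrt n$, and consider the convex set
\[
\On:=\{\X=(x_1,\dots,x_n):0<x_1<\dots<x_n\leq T\}.
\]
We identify $\X$ with the configuration $\sum_i\delta_{x_i}$, and write $\Gamma(\X,i):=(x_{i+1}-x_i,\dots,x_n-x_{n-1},0,0,\dots)$ for its gaps from the $i$-th point on.

If a law $\mu$ on $\On$ has density $\rho$, we put $S(\mu):=\int\rho\log\rho$. The Poisson process on $(0,T]$ has density $e^{-T}$ on $\On$, so
\begin{equation}\label{entS}
\Ent_{(0,T]}(\mu)=S(\mu)+T.
\end{equation}
The energy of $\X$ at scale $t$ is
\[
U_t(\X):=\int_{-t}^{T}q_t\Big(\X\big((s,s+t]\big)\Big)\,ds.
\]
We have $q_t(k)=k(k-1)+\mathbf 1_{t>1}\big((1-2t)k+t^2\big)$ and $\int\X((s,s+t])\,ds=nt$. Hence \eqref{tent} gives
\begin{equation}\label{Ut}
U_t(\X)=2\sum_{i<j}\big(t-(x_j-x_i)\big)_++c_{n,t},\qquad c_{n,t}:=\mathbf 1_{t>1}\big((1-2t)nt+t^2(T+t)\big).
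\end{equation}

\subsection{The approximation}
Let $A_n$ be the event $\{|x_n-n|\leq\sqrt n\}$, which depends only on the points in $(0,T]$. By Chebyshev's inequality,
\[
\PP(A_n^c)\leq\PP(N_T<n)+\PP(N_{n-\sqrt n}\geq n)\leq\frac{v(T)+v(n-\sqrt n)}{n}\longrightarrow0.
\]

\begin{prop}[Large box approximation]\label{prop:box}
Let $\mu_n$ be the law on $\On$ of $(x_1,\dots,x_n)$ under $\PP(\,\cdot\,|A_n)$. As $n\to\infty$:
\begin{enumerate}
\item $\Ent_{(0,T]}(\mu_n)\leq T\,\SRE(\PP)+o(T)$.
\item For each fixed $t>0$, $\E_{\mu_n}[U_t]\leq T\,\E_\PP[q_t(N_t)]+o(T)$.
\item If $\X$ has law $\mu_n$ and $I$ is an independent uniform index in $\{1,\dots,n\}$, the law of $\Gamma(\X,I)$ converges weakly to $\G$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Entropy.} Since $u\log u\geq-1/e$,
\[
\Ent_{(0,T]}\big(\PP(\,\cdot\,|A_n)\big)\leq\frac{\Ent_{(0,T]}(\PP)+1/e}{\PP(A_n)}-\log\PP(A_n)=T\,\SRE(\PP)+o(T).
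\]
Apply the map which keeps the first $n$ points in $(0,T]$, and sends configurations with fewer points to a cemetery state. It sends $\PP(\,\cdot\,|A_n)$ to $\mu_n$, and $\Pi$ to a law with density $e^{-x_n}$ on $\On$. So $S(\mu_n)+\E_{\mu_n}[x_n]$ is at most the left-hand side above. As $x_n\geq T-2\sqrt n$ on $A_n$, the first item follows from \eqref{entS}.

\textbf{Energy.} The pair term in \eqref{Ut} is the integral over $s\in[-t,T]$ of the number of ordered pairs of distinct points of $\X$ in $(s,s+t]$. This number can only grow if $\X$ is replaced by the whole configuration. The pair term thus has expectation at most $(T+t)\,m(t)/\PP(A_n)$. Moreover $c_{n,t}/T\to\mathbf 1_{t>1}(t-t^2)$, which equals $\E_\PP[q_t(N_t)]-m(t)$ because the intensity is one.

\textbf{Gaps.} Let $H$ depend on the first $k$ coordinates, with $|H|\leq1$. The sum $\sum_{i\leq n}H(\Gamma(\X,i))$ differs from the sum in \eqref{palm}, with $r=n$, by at most $2k+|N_n-n|$. This error has expectation $o(n)$. Conditioning on $A_n$ changes the expectation of the former sum by at most $2n\,\PP(A_n^c)=o(n)$.
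\end{proof}

\section{The interpolate process}\label{sec:interp}

\subsection{Displacement convexity}
For the entropy we use McCann's theorem \cite[Theorem 2.2]{McC97}, applied to the optimal coupling for the quadratic cost: \emph{if $\mu^0,\mu^1$ are compactly supported probability densities on $\R^n$ with finite $S$, they have a coupling $(\X^0,\X^1)$ for which the law $\mu^\hh$ of $\X^\hh:=\hal(\X^0+\X^1)$ has a density and satisfies}
\begin{equation}\label{mccann}
S(\mu^\hh)\leq\hal\big(S(\mu^0)+S(\mu^1)\big).
\end{equation}

For the energy, we introduce the bounded, continuous, non-negative function
\[
D_t(a,b):=(t-a)_++(t-b)_+-2\Big(t-\frac{a+b}{2}\Big)_+\qquad(a,b\geq0).
\]
Each pair $i<j$ contributes a convex term to \eqref{Ut}. Keeping only the gain from nearest neighbours, we find, for $\X^0,\X^1\in\On$,
\begin{equation}\label{convexU}
U_t(\X^\hh)+\sum_{i=1}^{n-1}D_t\big(x^0_{i+1}-x^0_i,\ x^1_{i+1}-x^1_i\big)\leq\hal\big(U_t(\X^0)+U_t(\X^1)\big).
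\end{equation}
Since $\int_0^L(t-a)_+\,t^{-2}dt=\log(L/a)-1+a/L$ for $0<a<L$, we also have
\begin{equation}\label{intD}
\int_0^\infty D_t(a,b)\,\frac{dt}{t^2}=\log\frac{(a+b)^2}{4ab}\qquad(a,b>0).
\end{equation}

\subsection{Entropy and energy of the interpolate process}
\begin{prop}[The interpolate process]\label{prop:midpoint}
Let $\PP^0,\PP^1$ be stationary with finite free energy, and let $\G^0,\G^1$ be their gap distributions. There are a stationary process $\PP^\hh$ and a shift-invariant coupling $\Q$ of two sequences $(a_k)_{k\geq1}$, $(b_k)_{k\geq1}$ with laws $\G^0$, $\G^1$, such that
\begin{align}
\SRE(\PP^\hh)&\leq\hal\big(\SRE(\PP^0)+\SRE(\PP^1)\big),\label{goodEnt}\\
\W(\PP^\hh)+\E_\Q\Big[\log\frac{(a_1+b_1)^2}{4a_1b_1}\Big]&\leq\hal\big(\W(\PP^0)+\W(\PP^1)\big).\label{goodEner}
\end{align}
\end{prop}

\begin{proof}
Let $\mu^0_n,\mu^1_n$ be given by Proposition \ref{prop:box}, and couple them as in \eqref{mccann}. The midpoint $\X^\hh$ lies in $\On$, and we call its law $\mu^\hh_n$. Independently, choose $s$ uniformly in $[0,T]$ and $I$ uniformly in $\{1,\dots,n\}$. Let
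\[
\PP^\hh_n:=\text{law of }\theta_s\X^\hh,\qquad\Q_n:=\text{law of }\big(\Gamma(\X^0,I),\Gamma(\X^1,I)\big).
\]
Under $\PP^\hh_n$, the mean number of points in an interval is at most its length, so these laws are tight. The $\Q_n$ are tight because their marginals converge to $\G^0$ and $\G^1$. We pass to a subsequence along which $\PP^\hh_n\to\PP^\hh$ and $\Q_n\to\Q$. In total variation, a translation by $u$ moves $\PP^\hh_n$ by $O(|u|/T)$, and the shift moves $\Q_n$ by $O(1/n)$. Hence $\PP^\hh$ is stationary and $\Q$ is shift-invariant.

\textbf{The entropy.} Fix $\ell>0$. Choosing $s$ in $[0,T-\ell]$ instead of $[0,T]$ does not change the limit $\PP^\hh$. By \eqref{lsc}, convexity of the relative entropy and \eqref{windows},
\[
\Ent_{(0,\ell]}(\PP^\hh)\leq\liminf_n\frac{1}{T-\ell}\int_0^{T-\ell}\Ent_{(s,s+\ell]}(\mu^\hh_n)\,ds\leq\ell\,\liminf_n\frac{\Ent_{(0,T]}(\mu^\hh_n)}{T-\ell}.
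\]
By \eqref{entS}, \eqref{mccann} and the first item of Proposition \ref{prop:box}, the right-hand side is at most $\frac\ell2(\SRE(\PP^0)+\SRE(\PP^1))$. This proves \eqref{goodEnt}.

\textbf{The energy.} Fix $t>0$. Since $q_t\geq0$, we have $T\,\E_{\PP^\hh_n}[q_t(N_t)]\leq\E[U_t(\X^\hh)]$. Taking expectations in \eqref{convexU}, and noting that $D_t(0,0)=0$, we get
\[
\E_{\PP^\hh_n}[q_t(N_t)]+\frac nT\,\E_{\Q_n}\big[D_t(a_1,b_1)\big]\leq\frac{1}{2T}\big(\E_{\mu^0_n}[U_t]+\E_{\mu^1_n}[U_t]\big).
\]
We let $n\to\infty$, using \eqref{lsc} and the second item of Proposition \ref{prop:box}:
\[
\E_{\PP^\hh}[q_t(N_t)]+\E_\Q\big[D_t(a_1,b_1)\big]\leq\hal\big(\E_{\PP^0}[q_t(N_t)]+\E_{\PP^1}[q_t(N_t)]\big).
\]
This holds for every $t>0$, and all terms are non-negative. We integrate against $dt/t^2$. As $a_1,b_1>0$ almost surely, Theorem \ref{theo:formula} and \eqref{intD} give \eqref{goodEner}.
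\end{proof}

\section{Conclusion: proof of Theorem \ref{theo:main}}\label{sec:conclusion}
By Lemma \ref{lem:existence}, minimisers exist and have finite free energy. Let $\PP^0,\PP^1$ be two of them. Proposition \ref{prop:midpoint} yields
\[
\min\fbeta+\beta\,\E_\Q\Big[\log\frac{(a_1+b_1)^2}{4a_1b_1}\Big]\leq\fbeta(\PP^\hh)+\beta\,\E_\Q\Big[\log\frac{(a_1+b_1)^2}{4a_1b_1}\Big]\leq\min\fbeta.
\]
The logarithm is non-negative and vanishes only when $a_1=b_1$. Thus $a_1=b_1$ almost surely under $\Q$. By shift invariance, $a_k=b_k$ almost surely for all $k$, so $\G^0=\G^1$. By Palm inversion, $\PP^0=\PP^1$. \qed

\appendix
\section{Miscellaneous proofs}\label{sec:annex}

\subsection{Proof of Lemma \ref{lem:limits}}\label{sec:limits}
\subsubsection*{Large radii}
We have $\Psi(r)\to J_\infty$ as $r\to\infty$. This is clear if $J_\infty=\infty$, and follows from Lemma \ref{lem:variance} otherwise. On $[1,\infty)$ the function $\Psi$ is non-negative, and it is bounded there if $J_\infty<\infty$. Now $|a+be^{i\alpha}|\geq\max(a,b)\,|\sin\alpha|$, and $\log|\sin\alpha|$ is integrable. In view of \eqref{small}, we conclude by dominated convergence if $J_\infty<\infty$, and by Fatou's lemma otherwise.

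\subsubsection*{Small radii}
When the intensity is one, $v(t)=m(t)+t-t^2$, and so
\[
\log r-\Psi(r)=2r-2-\frac{m(r)}{r}+\int_r^1\frac{m(t)}{t^2}\,dt.
\]
This tends to $J_0-2$ as $r\to0$. Indeed, if $J_0=\infty$, we use that $m(r)/r$ is bounded by \eqref{small}. If $J_0<\infty$, we use that $m$ is non-decreasing, which gives $m(r)/r\leq2\int_r^{2r}m(t)\,t^{-2}dt\to0$. Finally $\int_0^{2\pi}\log|1+e^{i\alpha}|\,d\alpha=0$, so $\log\eta-\Theta(\eta,\eta)$ is an average of $\log r-\Psi(r)$ over radii $r\leq2\eta$. \qed

\subsection{Proof of Lemma \ref{lem:existence}}\label{sec:existence}
By Theorem \ref{theo:formula}, $\fbeta\geq-2\beta$. Place one uniform point independently in each cell of a uniformly shifted copy of $\mathbb Z$. This stationary process satisfies $m(t)\leq t^2$ and $v(t)\leq4$. Each cell has relative entropy $1$, so $\SRE\leq1$ by convexity. The infimum of $\fbeta$ is therefore finite.

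Processes of finite free energy have intensity one, so a minimising sequence is tight, and its limit points are stationary. By \eqref{lsc}, $\SRE$ is a supremum of lower semi-continuous functions. By \eqref{lsc}, \eqref{formula} and Fatou's lemma, $\W$ is lower semi-continuous as well. Any limit point is thus a minimiser. \qed

\end{document}
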